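\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphlem}{Lemma}
\renewcommand{\thealphlem}{\Alph{alphlem}}
\newcommand{\KG}{{\rm KG}}
\newcommand{\cut}{{\rm cut}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}

\begin{document}
\begin{center}
{\Large \bf A Short Proof on Chromatic Number and Minimum Cut}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The tree graph $\cT_{G,t}$ is the Kneser graph of the edge sets of the $t$-vertex trees in a graph $G$. Alishahi and Hajiabolhassan proved that if $G$ has $n$ vertices and minimum degree at least $\delta n$, where $\delta>\frac56$, and if $r=o(n)$, then for large $n$ the chromatic number of $\cT_{G,n-r}$ is the least size of a cut with more than $r$ vertices on each side. Their main theorem extends this to trees that meet every part of a given decomposition of $G$. We give a short proof of that theorem, valid for every $\delta>\frac12$. No ordering of the edges has to be constructed, and the only result used without proof is Tucker's lemma.
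\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple. The {\it Kneser graph} $\KG(\cF)$ of a family $\cF$ of nonempty sets has vertex set $\cF$, and its edges are the pairs of disjoint members. Taking for $\cF$ the edge sets of the $t$-vertex trees in a graph $G$ gives the {\it tree graph} $\cT_{G,t}$.

Let $G=(V,E)$ have $n$ vertices. For $X\subseteq V$, write $\partial X$ for the set of edges with exactly one end in $X$, and put
$$\cut_{r+1}(G)=\min\{|\partial X|:\ r<|X|<n-r\}.$$
If $r<|X|<n-r$, then a tree with $n-r$ vertices fits neither in $X$ nor in $V\setminus X$. Coloring each such tree by one of its edges in $\partial X$ shows that $\chi(\cT_{G,n-r})\leq\cut_{r+1}(G)$. The following theorem says that this coloring is optimal in dense graphs. It is due to Alishahi and Hajiabolhassan~\cite{AH} when $\delta>\frac56$.

\begin{thm}\label{first}
For every $\delta>\frac12$ there is an $\varepsilon>0$ with the following property. If $G$ has $n$ vertices and minimum degree at least $\delta n$, and $r$ is an integer with $1\leq r+1\leq\varepsilon n$, then
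$$\chi(\cT_{G,n-r})=\cut_{r+1}(G).$$
\end{thm}

The main result of~\cite{AH} is a more general statement about decompositions of $G$. We recall it in Section~\ref{trees} and prove it in full, in a slightly stronger form (Theorem~\ref{main}). Theorem~\ref{first} is the case of a decomposition with one part.

\section{Motivation and Background}
Lov\'asz~\cite{Lo} determined the chromatic number of the usual Kneser graphs by means of the Borsuk--Ulam theorem. For an arbitrary family $\cF$, Dol'nikov~\cite{Do} showed that the ground set can be colored red and blue, leaving at most $\chi(\KG(\cF))$ elements uncolored, so that no member of $\cF$ is monochromatic. Matou\v{s}ek~\cite{Ma} and Ziegler~\cite{Zi} derived these results from Tucker's lemma. Alishahi and Hajiabolhassan~\cite{AH15} proved that red and blue can moreover be made to alternate along any prescribed ordering of the ground set.

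The proof in~\cite{AH} rests on this last bound. Its difficulty lies in finding an ordering of $E$ for which the red and the blue graph cannot be cheaply disconnected along two different cuts. That ordering is assembled from Eulerian tours, Hamiltonian cycles, a large packing of triangles, and a packing of $4$-cycles obtained from the theorems of Hajnal--Szemer\'edi and Hall.

We order the {\it subsets} of $E$ instead, and almost any order will do. Tucker's lemma then yields a red and a blue graph that have {\it the same components}, up to a few edges added at the end. So there is only one cut to examine. This device, Lemma~\ref{key}, is the new ingredient. It combines the labeling by the largest color, familiar from the proofs in~\cite{Ma,Zi}, with an argument on alternating chains due to Alishahi, Hajiabolhassan and Meunier~\cite{AHM}. From~\cite{AH} we keep the plan of locating a large monochromatic component and then a tree inside it.

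Section~\ref{chains} contains the lemma on Kneser graphs. Section~\ref{trees} applies it to tree graphs.

\section{Alternating Chains}\label{chains}
Let $E$ be a set with $m\geq1$ elements. A {\it signed set} is a pair $(X,Y)\neq(\varnothing,\varnothing)$ of disjoint subsets of $E$. Signed sets are partially ordered by inclusion in both coordinates. We use Tucker's lemma in its octahedral form.

\begin{alphlem}[Tucker's lemma; see {\cite[Lemma 4.1]{Zi}}]\label{tucker}
Let $\lambda$ map the signed sets to $\{\pm1,\ldots,\pm(m-1)\}$, with $\lambda(Y,X)=-\lambda(X,Y)$ for every signed set $(X,Y)$. Then there are two comparable signed sets whose labels sum to zero.
\end{alphlem}

The next lemma is a form of Ky Fan's lemma~\cite{Fan}. Its proof is the argument of \cite[Lemma~4]{AHM}, which we include for completeness.

\begin{alphlem}\label{chain}
Fix a linear order on the subsets of $E$. There are pairs of disjoint sets
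$$(\varnothing,\varnothing)=(X_0,Y_0),\ (X_1,Y_1),\ \ldots,\ (X_m,Y_m),$$
each obtained from the preceding pair by adding one element to one of its sets, such that for $1\leq t<m$ we have $X_t>Y_t$ if and only if $X_{t+1}<Y_{t+1}$.
\end{alphlem}
\begin{proof}
Give a signed set $(X,Y)$ the sign $+$ if $X>Y$ and the sign $-$ otherwise. Let $\ell(X,Y)$ be the largest number of terms in an increasing chain of signed sets that ends at $(X,Y)$ and has alternating signs. Label $(X,Y)$ by its sign times $\ell(X,Y)$. Exchanging $X$ and $Y$ negates the label. Of two comparable signed sets with opposite signs, the larger has the larger value of $\ell$, so their labels do not sum to zero. By Lemma~\ref{tucker}, $\ell$ takes a value at least $m$. A chain of $m$ signed sets grows by one element at a time, as required.
\end{proof}

Let $\phi$ be any function on the subsets of $E$. We call $A$ a {\it $\phi$-extension} of $A_0$ if $A$ is obtained from $A_0$ by adding zero or more elements, one at a time, so that every addition changes the value of $\phi$.

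\begin{lem}\label{key}
Let $\cF$ be a family of nonempty subsets of $E$, and let $\phi$ be a function on the subsets of $E$. There are disjoint sets $R,B\subseteq E$ such that
\begin{enumerate}
\item[{\rm (i)}] neither $R$ nor $B$ contains a member of $\cF$;
\item[{\rm (ii)}] $|E\setminus(R\cup B)|\leq\chi(\KG(\cF))$;
\item[{\rm (iii)}] $R$ and $B$ are $\phi$-extensions of sets $R_0$ and $B_0$ with $\phi(R_0)=\phi(B_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Color $\KG(\cF)$ properly with the colors $1,\ldots,\chi$, where $\chi=\chi(\KG(\cF))$. Let $h(A)$ be the largest color of a member of $\cF$ contained in $A$, and let $h(A)=0$ if there is none. Two disjoint sets cannot have the same positive value of $h$. Order the values of $\phi$ arbitrarily. Then order the subsets of $E$ first by $h$, next by $\phi$, and arbitrarily in case of a tie. Take the sequence $(X_t,Y_t)$ given by Lemma~\ref{chain}.

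Let $q$ be the last index with $h(X_q)=h(Y_q)=0$, and set $(R,B)=(X_q,Y_q)$. Then (i) holds. For $t>q$, the number $\max\{h(X_t),h(Y_t)\}$ is positive, and only the larger of $X_t,Y_t$ attains it. Since $h$ is monotone under inclusion and the larger side changes at every step, this number increases strictly with $t$. Hence $m-q\leq\chi$, which is (ii).

Let $p\leq q$ be the last index with $\phi(X_p)=\phi(Y_p)$; it exists because $X_0=Y_0$. For $p<t\leq q$, the pair $(\phi(X_t),\phi(Y_t))$ has distinct entries, and it decides which of $X_t,Y_t$ is larger. It therefore differs from the pair at index $t-1$. For $t=p+1$ this is because the earlier pair has equal entries, and for $t>p+1$ it is because the larger side changes. So (iii) holds with the sets $X_p$ and $Y_p$.
\end{proof}

\section{Tree Graphs}\label{trees}
Let $\cG=\{G_1,\ldots,G_k\}$ be a {\it decomposition} of $G=(V,E)$, that is, the sets $E_i=E(G_i)$ partition $E$. We call these sets {\it classes} and number them so that $1\leq|E_1|\leq\cdots\leq|E_k|$. A {\it $\cG$-tree} is a tree in $G$ with an edge in every class. Following~\cite{AH}, $\KG(G,\cG,\cT_{n-r})$ denotes the Kneser graph of the edge sets of the $\cG$-trees with $n-r$ vertices, and $\cut_{r+1}(G,\cG)$ denotes the least number of edges whose deletion destroys all these trees. Here is the main theorem of that paper.

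\begin{alphthm}[{\cite[Theorem 2]{AH}}]\label{old}
Let $\frac56<\delta<1$, $k=o(\sqrt n)$ and $r=o(n)$. Suppose that $G_k$ spans $G$ and has minimum degree at least $\delta n$, and that $k\leq2$ or $|E_1|+|E_2|+|E_3|\geq3\binom{2k-3}{2}+4$. If $n$ is large enough, then $\chi(\KG(G,\cG,\cT_{n-r}))=\cut_{r+1}(G,\cG)$.
\end{alphthm}

We prove the following.

\begin{thm}\label{main}
For every $\delta>\frac12$ there is an $\varepsilon>0$ with the following property. Let $k\geq1$ and $r\geq0$ be integers with $k^2+r\leq\varepsilon n$. Let $G$ be a graph with $n$ vertices, and let $\cG=\{G_1,\ldots,G_k\}$ be a decomposition of $G$ such that
\begin{itemize}
\item $G_k$ spans $G$ and has minimum degree at least $\delta n$,
\item $k\leq2$ or $|E_2|+|E_3|\geq3(k-1)(k-2)+3$.
\end{itemize}
Then
$$\chi(\KG(G,\cG,\cT_{n-r}))=\cut_{r+1}(G,\cG)=\min\{|E_1|,\cut_{r+1}(G)\}.$$
\end{thm}

This contains Theorem~\ref{old}, because for $k\geq3$ the hypothesis of that theorem gives
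$$|E_2|+|E_3|\geq\tfrac23\bigl(3(2k-3)(k-2)+4\bigr)>3(k-1)(k-2)+2.$$
From now on let $c=\binom{k-1}{2}+1$. The second condition of Theorem~\ref{main} then reads
\begin{equation}\label{hyp}
k\leq2\quad\mbox{or}\quad|E_2|+|E_3|\geq3(2c-1).
\end{equation}
We need one criterion for the existence of a $\cG$-tree. It takes the place of Lemmas 1--3 of~\cite{AH}.

\begin{lem}\label{tree}
Let $H$ be a connected subgraph of $G$ with at least $n-r$ vertices and at least $(3k+r)n$ edges. If $H$ has an edge in every class, and at least $c$ edges in all but at most two classes, then $H$ contains a $\cG$-tree with $n-r$ vertices.
\end{lem}
\begin{proof}
Choose one edge of $H$ from each class in turn, starting with the exceptional classes. The first two edges form a forest. Given a forest with $j\leq k-1$ edges, at most $\binom j2<c$ further edges close a cycle with it. So we can choose all $k$ edges to form a forest $F$.

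Join a fixed vertex of $F$ to each of the at most $2k$ vertices of $F$ by a shortest path in $H$, and let $X$ be the set of vertices on these paths. Then $H[X]$ is connected and contains $F$. A vertex of $H$ has at most three neighbors on a shortest path, and hence at most $6k$ neighbors in $X$. Some vertex of $H$ has degree at least $6k+r$, so $|X|\leq n-r$. Add vertices to $X$, keeping $H[X]$ connected, until $|X|=n-r$. Finally, extend $F$ to a spanning tree of $H[X]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\delta$. The notation $o(\cdot)$ refers to $\varepsilon\to0$; note that $n\geq1/\varepsilon$ and $c\leq k^2=o(n)$. Put
$$\chi=\chi(\KG(G,\cG,\cT_{n-r})),\qquad\mu=\min\{|E_1|,\cut_{r+1}(G)\}\leq(r+1)n=o(n^2).$$
Let $\cF$ be the family of edge sets of the $\cG$-trees with $n-r$ vertices. If a set of edges meets every member of $\cF$, then coloring each member by one of its edges in this set is proper. The set $E_1$ has this property, and so does $\partial X$ whenever $r<|X|<n-r$. Hence
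$$\chi\leq\cut_{r+1}(G,\cG)\leq\mu,$$
and it remains to prove $\chi\geq\mu$. By (\ref{hyp}), we have $|E_i|\geq c$ for $i\geq3$. So Lemma~\ref{tree} applies to $G$ itself and gives $\chi\geq1$. We may therefore assume $|E_1|\geq2$. Suppose, for a contradiction, that $\chi<\mu$.

\medskip\noindent{\bf Step I:} The function $\phi$.\\
Define positive integers
$$c_i=\min\{c,\lfloor|E_i|/2\rfloor\}\quad(i<k),\qquad c_k=(3k+r)n\geq c.$$
For $A\subseteq E$, let $\pi(A)$ be the partition of $V$ into the components of $(V,A)$. Let $A^*$ be the edge set of the component with more than $n/2$ vertices, or $\varnothing$ if there is no such component. Set
$$a_i(A)=\min\{c_i,|A^*\cap E_i|\},\qquad\phi(A)=(\pi(A),a_1(A),\ldots,a_k(A)).$$
Each $a_i$ is monotone under inclusion.

Take $R_0\subseteq R$ and $B_0\subseteq B$ from Lemma~\ref{key}. Call the edges of $R$ {\it red} and those of $B$ {\it blue}, and let $Z$ be the set of uncolored edges. Then
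$$|Z|\leq\chi<\mu\leq|E_1|,\qquad|Z|=o(n^2).$$
Each edge added on the way from $R_0$ to $R$, or from $B_0$ to $B$, changes $\phi$. Either it joins two components of its color, and we call it a {\it link}, or it leaves $\pi$ unchanged and raises $a_i$ by one for its own class $E_i$, and we call it a {\it filler}. In total there are at most $2n+2\sum_ic_i=o(n^2)$ links and fillers.

\medskip\noindent{\bf Step II:} A common large component.\\
Let $S$ be the union of those parts of $\pi(R_0)=\pi(B_0)$ that have at most $n/2$ vertices, and let $s=|S|$. Each such part $X$ satisfies $|\partial X|\geq(\delta-\frac12)n|X|$, and every edge of $\partial X$ is uncolored, a link or a filler. Summing over these parts gives $(\delta-\frac12)ns=o(n^2)$. Thus $s=o(n)$, and $U=V\setminus S$ is a single part.

The partition has at most $s+1$ parts, so there are at most $2s$ links. Call an edge {\it exceptional} if it is a link or has both ends in $S$. There are at most $w=\binom s2+2s$ exceptional edges. Every other colored edge is a filler or belongs to $R_0^*\cup B_0^*$.

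Call the class $E_i$ {\it short} if $a_i(R_0)=a_i(B_0)<c_i$. The definition of $a_i$ gives two facts.
\begin{enumerate}
\item[(a)] If $E_i$ is not short, then it has no filler, and each of $R_0^*,B_0^*$ contains at least $c_i$ of its edges.
\item[(b)] If $E_i$ is short, then it has at most $c_i$ non-exceptional edges of each color.
\end{enumerate}
Since $|E_k|\geq n^2/4$ and $|Z|+2c_k+w=o(n^2)$, fact (b) shows that $E_k$ is not short. In particular, $R_0^*$ and $B_0^*$ each have at least $(3k+r)n$ edges. The choice of the $c_i$ now gives a third fact.
\begin{enumerate}
\item[(c)] If $R_0^*$ or $B_0^*$ has fewer than $c$ edges in $E_i$, then $i<k$, and either $|E_i|<2c$ or $E_i$ is short with $c_i=c$.
\end{enumerate}

\noindent{\bf Step III:} Counting the uncolored edges.

\smallskip\noindent{\bf Case I:} $s=0$.\\
Here both $(V,R)$ and $(V,B)$ are connected, and no edge is exceptional. By (b) and (c), a class with fewer than $c$ red edges has at most $2c-1$ colored edges. By (\ref{hyp}), three such classes would give
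$$|Z|\geq|E_1|+|E_2|+|E_3|-3(2c-1)\geq|E_1|.$$
So there are at most two. As $R$ contains no member of $\cF$, Lemma~\ref{tree} shows that some class $E_i$ has no red edge. Likewise, some class $E_j$ has no blue edge. Both classes are short, so $i,j<k$. If $i=j$, then $E_i\subseteq Z$. If $i\neq j$, then by (b) at least half of $E_i$ and at least half of $E_j$ lie in $Z$. In either event $|Z|\geq|E_1|$, a contradiction.

\smallskip\noindent{\bf Case II:} $s\geq1$.\\
No edge of $\partial S$ lies in $R_0\cup B_0$, and $E_k$ has no filler. Therefore
$$|Z\cap E_k|\geq|\partial S\cap E_k|-2s\geq s(\delta n-s)-2s.$$
Suppose that $R_0^*$ or $B_0^*$ has fewer than $c$ edges in some class $E_i$. By (b) and (c), $i<k$ and $E_i$ has at most $2c+w$ colored edges. Then
$$|Z|\geq|E_i|-2c-w+s(\delta n-s)-2s\geq|E_i|+s(\delta n-2s-2c-4)\geq|E_1|,$$
which is impossible. So both $R_0^*$ and $B_0^*$ have at least $c$ edges in every class. It follows that no class is short and that there are no fillers. It also follows, by Lemma~\ref{tree}, that the components of $(V,R)$ and $(V,B)$ containing $U$ have fewer than $n-r$ vertices. Hence $s\geq r+1$.

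If $s=r+1$, then both of these components have vertex set $U$. Thus $\partial S\subseteq Z$ and $|Z|\geq\mu$.

If $s\geq r+2$, choose $v\in S$. It has at least $\delta n-s$ neighbors in $U$ and at most $s$ neighbors in $S$. The only colored edges of $\partial S$ are links, and $r<|S\setminus\{v\}|<n-r$. So
$$|Z|\geq|\partial S|-2s\geq|\partial(S\setminus\{v\})|+\delta n-4s\geq\mu.$$
Both alternatives contradict $|Z|<\mu$, and the theorem follows.
\end{proof}

The proof in~\cite{AH} also shows that the bound of~\cite{AH15} is attained for these graphs, a fact used there in connection with Hedetniemi's conjecture. Our argument concerns the chromatic number and does not give that additional fact.

On the other hand, Lemma~\ref{key} needs no density when the trees are spanning, and it applies to every matroid. Let $\KG(M)$ be the Kneser graph of the bases of a matroid $M$. L\'opez-Campos, Meunier and Ram\'irez Alfons\'in~\cite{LMR} gave upper bounds on its chromatic number and computed it for several examples. We are not aware of an earlier statement of the general formula.

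\begin{pro}\label{matroid}
Let $M$ be a matroid of positive rank on $E$, and let $d(F)={\rm rank}(E)-{\rm rank}(F)$. Then, with $F$ ranging over the flats other than $E$,
$$\chi(\KG(M))=\max\Bigl\{1,\ \min_F\bigl(|E\setminus F|-2d(F)+2\bigr)\Bigr\}.$$
\end{pro}
\begin{proof}
Fix a flat $F\neq E$ and a set $D\subseteq E\setminus F$ of size $\min\{|E\setminus F|,2d(F)-1\}$. Every basis has at least $d(F)$ elements outside $F$, so the bases contained in $F\cup D$ pairwise intersect. Give them one color, and color each other basis by one of its elements outside $F\cup D$. This proves the upper bound.

For the lower bound, apply Lemma~\ref{key} with the closure operator as $\phi$. The sets $R_0$ and $B_0$ have a common closure $F\neq E$. Each added element raises the rank, and neither $R$ nor $B$ is spanning. So each of $R,B$ has at most $d(F)-1$ elements outside $F$, and (ii) gives $\chi(\KG(M))\geq|E\setminus F|-2d(F)+2$.
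\end{proof}

In particular, let $G$ be any graph with $\kappa=\cut_1(G)\geq4$. A proper flat of its cycle matroid corresponds to a partition of $V$ into $p\geq2$ connected parts, and it has $d(F)=p-1$. At least $p\kappa/2$ edges join different parts, and $p\kappa/2-2p+4\geq\kappa$. Hence $\chi(\cT_{G,n})=\cut_1(G)$ for every $4$-edge-connected graph $G$. The example $\chi(\cT_{K_4,4})=2$, noted in~\cite{AH}, shows that $4$ cannot be replaced by $3$.

\end{document}
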